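\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}~:}

\begin{document}

\title[Linearity of $p$-adic Lie groups]{What prevents a $p$-adic Lie group from being linear?}
\author{Claude}
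\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any $p$-adic Lie group and $G_u$ the subgroup generated by its one-parameter morphisms. On an open subgroup containing $G_u$, we construct a linear representation with closed image and with the smallest possible kernel, and we describe this kernel. It is finite exactly when $G$ is weakly regular. We also show that Ratner's theorems fail for general $p$-adic Lie groups, and that her classification of measures survives for perfect weakly regular acting groups.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

\subsection{Motivations}

A $p$-adic Lie group $G$ is totally disconnected. In homogeneous dynamics, the role of its identity component is played by the small open subgroups containing $G_u$, the group generated by the images of the continuous morphisms $\Qp\to G$. One would like to know how close these open subgroups are to linear groups.

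Unipotent flows were studied by Margulis and Tomanov \cite{MT} when $G$ is algebraic, and by Ratner \cite{Ra} when $G$ is regular. Benoist and Quint worked in \cite{BQII} with weakly regular groups, for which a morphism $\Qp\to G$ can be recovered from its derivative (see Definition \ref{defreg}). They proved in \cite{BQ} that, for such a group, $G_u$ has a Levi decomposition and lies in a regular open subgroup. They also proved that $G_u$ itself is algebraic up to finite groups. Zhang \cite{Zh} has recently applied these results to the groups definable in $\Qp$.

Two questions remain. Can this regular open subgroup be chosen linear, or even algebraic? And what is true when nothing is assumed on $G$? In that generality the kernel of the adjoint representation can be very complicated, as the examples of Gl\"ockner \cite{Gl} and of Caprace, Minasyan and Osin \cite{CMO} show.

\subsection{Main results}

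Let $D$ be the closed subgroup generated by the commutators $[\ph(s),\psi(t)]$, where $\ph,\psi:\Qp\to G$ are morphisms with the same derivative. We call $G$ \emph{semiregular} when $D$ is trivial. Our main result (Theorem \ref{thmain}) has no hypothesis.
\begin{quotation}
{\it Every $p$-adic Lie group $G$ has an open subgroup $H\supset G_u$ and a representation $H\to\GL(d,\Qp)$ with closed image, whose kernel $L$ contains $D$ and satisfies
$$L/D\simeq F\times(\Qp/\Zp)^{(I)},$$
where $F$ is a finite abelian group and $I$ is a set. All representations of all open subgroups containing $G_u$ are trivial on $L$.}
\end{quotation}
The group $F$ is a quotient of an explicit group of roots of unity. One can choose $H$ normal when $G$ is compactly generated. Modulo $D$, the group $G_u$ is always closed and has a Levi decomposition (Corollary \ref{corlevi}).

This answers the first question completely (Corollary \ref{corcrit}).
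\begin{quotation}
{\it The group $G$ is weakly regular if and only if some open subgroup containing $G_u$ is a finite central extension of a closed linear group. Some open subgroup containing $G_u$ is open in a linear algebraic group if and only if $G$ is weakly regular, $F$ is trivial and the Lie algebra $\ad\g g$ is algebraic.}
\end{quotation}
Such a finite extension is regular once it is small enough. Hence Theorem \ref{thmain} contains the main theorem \cite[Th.~5.12]{BQ}. Our proof uses the Levi decomposition of \cite{BQ}.

We then fix a weakly regular group $U=U_u$ and map it to an arbitrary $p$-adic Lie group $G$. We determine when the properties of $U$ can replace all assumptions on $G$ (Theorems \ref{thrank} and \ref{thmeasure}).
\begin{quotation}
{\it The image of $U$ always lies in an open semiregular subgroup if and only if $\g u$ is perfect and has no simple quotient of rank one.

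The ergodic $U$-invariant probability measures on the spaces $G/\Lambda$ are always homogeneous if and only if $\g u$ is perfect.}
\end{quotation}
The purpose of \cite{BQ} was to extend Ratner's theorems to weakly regular groups. That assumption cannot simply be dropped: in Example \ref{exratner}, both the classification of measures and the classification of orbit closures fail for a one-parameter subgroup acting on a compact quotient of a group with Lie algebra $\g{gl}(2,\Qp)$.

We do not attempt to describe the group $D$ itself, and we do not consider products with real Lie groups.

\subsection{Plan}

Chapter \ref{secprel} collects the known results that we use. In Chapter \ref{secweak} we treat weakly regular groups by means of Ado's theorem. In Chapter \ref{secgen} we reduce the general case to this one, by studying the action of $G_u$ on the kernel of the adjoint representation (Proposition \ref{prokey}).

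Chapter \ref{secrank} deals with subgroups of higher rank and Chapter \ref{secmeas} with invariant measures. The examples in Chapter \ref{secex} prove the ``only if'' parts of the theorems in these two chapters.

\section{Preliminary results}
\label{secprel}

\begin{quotation}
This chapter fixes the vocabulary and states what we borrow from \cite{BQ} and from the theory of algebraic groups.
\end{quotation}

Morphisms of topological groups are continuous. A \emph{representation} is a morphism to some $\GL(d,\Qp)$. We write $[x,y]=xyx^{-1}y^{-1}$. Gothic letters denote Lie algebras, and bold letters denote linear algebraic groups over $\Qp$. An \emph{algebraic unipotent} group is the group of $\Qp$-points of a unipotent algebraic group.

A Lie algebra of matrices is \emph{algebraic} if it is the Lie algebra of an algebraic group. This holds for semisimple subalgebras, for lines spanned by a nilpotent matrix, and for subalgebras generated by algebraic ones \cite[\S 7]{Bo}.

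\subsection{One-parameter morphisms}

A \emph{one-parameter morphism} of a $p$-adic Lie group $G$ is a morphism $\Qp\to G$, injective or not. Their images generate $G_u$, and $\g g_G\subset\g g$ is the set of their derivatives. Two of them are \emph{tangent} if they have the same derivative, that is, if they agree near $0$. If the derivative is zero, the image is trivial or isomorphic to $\Qp/\Zp$.

\begin{Def}
\label{defreg}
The group $G$ is \emph{weakly regular} if tangent one-parameter morphisms are equal, and \emph{semiregular} if their images commute. It is \emph{$\Ad$-regular} if $\Ker\Ad$ is its center, and \emph{regular} if, in addition, its finite subgroups have bounded order.
\end{Def}

Apart from semiregularity, these notions come from \cite{Ra}.

\begin{Fact}[{\cite[Lem.~2.2, 4.1, 4.2]{BQ}}]
\label{facone}
$a)$ The one-parameter morphisms of $\GL(d,\Qp)$ are the maps $t\mapsto\exp(tX)$ with $X$ nilpotent.\\
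$b)$ If $g\in G$, $X\in\g g$ and $\Ad g^nX\to0$, then $X\in\g g_G$.\\
$c)$ If $K\subset G$ is compact, there is a neighborhood of $0$ in $\g g$ on which $g\exp(X)g^{-1}=\exp(\Ad g\,X)$ for all $g\in K$.
\end{Fact}

By $a)$, tangent morphisms agree in every representation. In particular $\Ad$-regular groups are semiregular. Since $\Qp$ is divisible, profinite groups have only trivial one-parameter morphisms.

A \emph{divisible $p$-group} is an abelian divisible group whose elements have $p$-power order. Equivalently, it is a direct sum of copies of $\Qp/\Zp$. We will use three elementary remarks.

\smallskip
(R1) A torsion subgroup of $G$ is discrete, hence closed, because $G$ has a torsion-free open subgroup.

(R2) A biadditive map on the product of a divisible group and a torsion group is trivial.

(R3) Let $V$ be a subgroup of $G$. The derivatives of the one-parameter morphisms with values in $V$ span an $\Ad V$-invariant subspace, hence a Lie subalgebra. If this subalgebra is $\g g$, then $V$ is open, by the inverse function theorem.

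\subsection{Metaplectic covers}

Let $\g s$ be a \emph{totally isotropic} semisimple Lie algebra, which means that its simple ideals $\g s_i$ have positive $\Qp$-rank. Each $\g s_i$ is absolutely simple over a finite extension $k_i$ of $\Qp$. Let $\mathbf S$ be the simply connected group with Lie algebra $\g s$. The group $\mathbf S(\Qp)$ is generated by its one-parameter subgroups \cite[Th.~7.6]{PlRa}.

\begin{Fact}[{\cite{PR}, \cite{Pr}}]
The group $\mathbf S(\Qp)$ has a universal topological central extension $\pi:\wt S\to\mathbf S(\Qp)$. Its kernel $\mu(\g s)$ is the product of the finite groups of roots of unity of the fields $k_i$.
\end{Fact}

We call $\wt S$ the \emph{metaplectic cover}. One-parameter morphisms lift to finite central extensions \cite[Lem.~5.9]{BQ}. Hence $(\wt S)_u$ is open in $\wt S$ with finite abelian quotient, and universality gives $(\wt S)_u=\wt S$.

\begin{Lem}
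\label{lemrep}
Every representation of $\wt S$ has the form $r\circ\pi$, where $r$ is an algebraic representation of $\mathbf S$.
\end{Lem}

\begin{proof}
Choose $r$ with the same derivative. The two representations agree on all one-parameter subgroups, by Fact \ref{facone}.$a$.
\end{proof}

\subsection{Weakly regular groups}

\begin{Fact}[{\cite[Prop.~3.8, Prop.~5.5, Cor.~5.10]{BQ}}]
\label{faclevi}
Let $G$ be weakly regular. Then $G_u$ is closed and is a semidirect product $S_u\ltimes R_u$ of closed subgroups with the following properties.\\
$a)$ The group $R_u$ is algebraic unipotent, and $\g r_u$ lies in the nilradical of $\g g$.\\
$b)$ The algebra $\g s_u$ is a totally isotropic ideal of a Levi subalgebra of $\g g$. The group $S_u$ is generated by one-parameter subgroups and is a finite central extension of $\mathrm{Aut}(\g s_u)_u$.\\
$c)$ The set $\g g_G$ consists of the $X\in\g s_u\oplus\g r_u$ such that $\ad X$ is nilpotent.
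\end{Fact}

Let $\wt S$ be the metaplectic cover attached to $\g s_u$. Pull back the extension in $b)$ to $\mathbf S(\Qp)$ and apply the universal property. This gives a morphism
$$q:\wt S\longrightarrow S_u$$
whose derivative is the identity. Its kernel is finite. Its image has finite index, so $q$ is onto. We set
\begin{equation}
\label{eqF}
F:=q(\mu(\g s_u)).
\end{equation}
By Lemma \ref{lemrep}, every representation of $G_u$ is trivial on $F$.

The \emph{contraction group} of an element $a$ of a $p$-adic Lie group is
$$C(a):=\{g\mid a^nga^{-n}\to e\ \text{as}\ n\to+\infty\}.$$

\begin{Lem}
\label{lemgen}
Let $U=U_u$ be weakly regular, with $\g u$ perfect. Let $a\in U$ be such that $\Ad a$ is diagonalizable with eigenvalues in $p^{\mathbb Z}$ and is nontrivial on every simple quotient of $\g u$. Then $C(a)$ and $C(a^{-1})$ generate $U$.
\end{Lem}

\begin{proof}
The eigenvectors $Y$ with eigenvalue different from $1$ generate an ideal of $\g u$, and $a$ acts trivially on the quotient. This quotient is perfect and has no simple quotient, so it is zero.

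By Fact \ref{facone}.$b$, each such $Y$ is the derivative of a one-parameter morphism. By weak regularity, this morphism takes values in $C(a)$ or in $C(a^{-1})$. By (R3), these morphisms generate an open subgroup $V=V_u$. Fact \ref{faclevi}.$c$ gives $\g u_V=\g u_U$, hence $V=U$.
\end{proof}

\section{Representations of weakly regular groups}
\label{secweak}

\begin{quotation}
For a weakly regular group, we show that the finite group $F$ is the only obstruction to linearity near $G_u$.
\end{quotation}

\subsection{A variant of Ado's theorem}

The first step of the next proof goes back to Goto \cite{Go}.

\begin{Lem}
\label{lemado}
Let $\g g$ be a Lie algebra over $\Qp$ with nilradical $\g n$. Let $\g s$ be an ideal of a Levi subalgebra and $\mathbf S$ the corresponding simply connected group. Let $Z\subset\mathbf S(\Qp)$ be a finite subgroup which acts trivially on $\g g$. Then $\g g$ has a faithful representation $\tau$ such that\\
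$(i)$ the elements of $\tau(\g n)$ are nilpotent;\\
$(ii)$ the representation of $\mathbf S$ with derivative $\tau|_{\g s}$ has kernel $Z$;\\
$(iii)$ if $\ad\g g$ is algebraic, so is $\tau(\g g)$.
\end{Lem}

\begin{proof}
Ado's theorem \cite[\S 7]{Bou} gives an embedding $\g g\subset\g{gl}(d,\Qp)$ satisfying $(i)$. We modify it three times. At each stage, $\mathbf A$ denotes the smallest algebraic group whose Lie algebra $\g a$ contains $\g g$. By minimality, $\mathbf A$ normalizes $\g g$, and every matrix which commutes with $\g g$ commutes with $\mathbf A$. Property $(i)$ is preserved when one passes to a quotient of $\mathbf A$ and embeds this quotient in a linear group.

\step{First step} We obtain $(iii)$. Assume that $\ad\g g$ is algebraic. By minimality, $\g a$ acts on $\g g$ by inner derivations. Hence $\g a=\g g+\g c$, where $\g c$ is the Lie algebra of the center of $\mathbf A$. The identity component of this center is the product of a torus and a vector group. The space $\g g\cap\g c$ lies in $\g n$, so it is tangent to the vector group. Divide $\mathbf A$ by the torus and by a complement of $\g g\cap\g c$ in the vector group. Then $\g g$ maps isomorphically onto the Lie algebra of the quotient.

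\step{Second step} We make $\mathbf S$ act faithfully. Since $\g s$ is a quotient of $\g g$, a faithful representation of $\mathbf S$ defines a representation of $\g g$. We add it as a direct summand. It vanishes on the radical of $\g g$, so $(i)$ still holds. So does $(iii)$, because a Lie algebra of matrices is algebraic if and only if its radical is.

\step{Third step} Now $\mathbf S\subset\mathbf A$. The group $Z$ commutes with $\g g$, so it is central in $\mathbf A$. A faithful representation of $\mathbf A/Z$ gives $\tau$.
\end{proof}

\subsection{Construction of the representation}

\begin{Prop}
\label{proweak}
Let $G$ be weakly regular. There exist an open subgroup $H\supset G_u$, with $H/G_u$ compact, and a proper representation $\rho$ of $H$ such that:\\
$a)$ the kernel of $\rho$ is the group $F$ of \eqref{eqF}, and it is central in $H$;\\
$b)$ the Zariski closure $\mathbf A$ of $\rho(H)$ is connected;\\
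$c)$ if $\ad\g g$ is algebraic, then $\rho(H)$ is open in $\mathbf A(\Qp)$;\\
$d)$ the group $H$ is regular.
\end{Prop}

These properties pass to every open subgroup of $H$ containing $G_u$, since such a subgroup has finite index.

\begin{proof}
By Lemma \ref{lemrep}, the representation $\Ad\circ\, q$ of $\wt S$ comes from the algebraic action of $\mathbf S$ on $\g g$. Hence $Z:=\pi(\Ker q)$ acts trivially on $\g g$. Let $\tau$ be given by Lemma \ref{lemado} for $\g s_u$ and $Z$.

\step{First step} A representation of $G_u$. Write $R_u=\mathbf R(\Qp)$. The elements of $\tau(\g r_u)$ are nilpotent, so the restriction of $\tau$ to $\g s_u\oplus\g r_u$ is the derivative of an algebraic representation $r$ of $\mathbf S\ltimes\mathbf R$. It is injective on $\mathbf R$. The group $r(\mathbf S)\cap r(\mathbf R)$ is unipotent and normal in $r(\mathbf S)$, hence trivial. So $r$ has finite kernel $Z$, and it is proper on $\Qp$-points.

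Composing with $\pi$, we get a proper representation of $\wt S\ltimes R_u$ with kernel $\pi^{-1}(Z)=\mu(\g s_u)\Ker q$. It descends to a proper representation $\rho_u$ of $G_u$ with kernel $F$.

\step{Second step} Extension to an open subgroup. On a small compact open subgroup $\Omega$ of $G$, there is a representation $\rho_0$ with derivative $\tau$. After shrinking $\Omega$, it agrees with $\rho_u$ on $\Omega\cap G_u$. Let $\omega\in\Omega$ and let $\ph$ be a one-parameter morphism with derivative $X$. By Fact \ref{facone}.$a$,
$$\rho_u(\omega\ph(t)\omega^{-1})=\exp\big(t\,\tau(\Ad\omega\,X)\big)=\rho_0(\omega)\,\rho_u(\ph(t))\,\rho_0(\omega)^{-1}.$$
Hence the formula $\rho(\omega g)=\rho_0(\omega)\rho_u(g)$ defines a representation of $H:=\Omega G_u$. It is proper because $\rho_u$ is proper and $\Omega$ is compact.

\step{Third step} Shrinking $H$. The kernel of $\rho$ is compact and discrete, hence finite. As $G_u$ is closed, we can shrink $\Omega$ so that this kernel lies in $G_u$. It is then equal to $F$. The centralizer of $F$ has finite index in $H$, and so does the inverse image of the identity component of $\mathbf A$. Both therefore contain $G_u$. Passing to their intersection gives $a)$ and $b)$.

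If $\tau(\g g)$ is the Lie algebra of a connected algebraic group, this group contains $\rho(G_u)$, and it contains $\rho(\Omega)$ for $\Omega$ small. This gives $c)$.

\step{Fourth step} Regularity. Finite subgroups of $\GL(d,\Qp)$ have bounded order \cite[Ex.~2.6]{BQ}, so the same holds in $H$. Let $n\in H\cap\Ker\Ad$. Its centralizer in $H$ is open and, by weak regularity, contains $G_u$. It thus has finite index, and $b)$ shows that $\rho(n)$ is central in $\mathbf A$. So $h\mapsto[n,h]$ is a morphism $H\to F$.

Let $H'$ be the intersection of the kernels of all morphisms $H\to F$. It contains all $|F|$-th powers, so it is open and contains $G_u$. We have just seen that $H'$ is $\Ad$-regular. We replace $H$ by $H'$.
\end{proof}

\section{Representations of arbitrary $p$-adic Lie groups}
\label{secgen}

\begin{quotation}
From now on no regularity is assumed. We isolate three normal subgroups of $G$ and prove the main theorem.
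\end{quotation}

\subsection{The subgroups $D$, $P$ and $L$}

Let $G$ be a $p$-adic Lie group, $E$ the closure of $G_u$, and $N:=E\cap\Ker\Ad_{\g g}$.

\begin{Def}
We denote by $D$ the closed subgroup generated by the commutators $[\ph(s),\psi(t)]$, where $\ph$ and $\psi$ are tangent one-parameter morphisms and $s,t\in\Qp$.

We denote by $P$ the inverse image in $E$ of the largest divisible $p$-subgroup of the center of $E/D$.

We denote by $L$ the intersection of the kernels of all the representations of $E$.
\end{Def}

These groups are normal in $G$, and they are closed (for $P$, use (R1)). Fact \ref{facone}.$a$ gives
$$D\subset P\subset L\subset N\subset E.$$
If $G$ is weakly regular, then $D$ and $P$ are trivial.

A quotient of $G$ may have one-parameter morphisms which do not lift to $G$. So forcing tangent morphisms to agree could create new tangent pairs at every stage. The next proposition shows that, inside $E$, the process stops at $P$.

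\begin{Prop}
\label{prokey}
$a)$ The group $N/P$ is central in $E/P$.\\
$b)$ The torsion elements of $N/D$ are central in $E/D$.\\
$c)$ The group $E/P$ is weakly regular.
\end{Prop}

\begin{proof}
Put $E'=E/D$, $N'=N/D$ and $P'=P/D$. Let $\mathcal F$ be the set of one-parameter morphisms of $E'$ which come from $G$. It is invariant under conjugation, and its members generate a dense subgroup of $E'$.

$a)$ Fix $\ph\in\mathcal F$. By the definition of $D$, the conjugates $n\ph n^{-1}$ with $n\in N'$ commute with one another. Hence the maps
$$t\longmapsto[n,\ph(t)],\qquad n\in N',$$
are pairwise commuting one-parameter morphisms with zero derivative. They generate a divisible $p$-group $T_\ph\subset N'$. The identity
$$m[n,x]m^{-1}=[mn,x]\,[m,x]^{-1}$$
shows that $T_\ph$ is normal in $N'$.

For $\ph,\psi\in\mathcal F$, the commutator map on $T_\ph\times T_\psi$ takes values in $T_\ph\cap T_\psi$, which commutes with both factors. This map is therefore biadditive, and it is trivial by (R2). So the groups $T_\ph$ generate a divisible $p$-group $T$. It is normal in $E'$, and closed by (R1).

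Since $T$ is abelian and normal, the map $(n,t)\mapsto[n,\ph(t)]$ is biadditive on $T\times\Qp$. By (R2) again, it is trivial. Hence $T$ is central in $E'$, and $T\subset P'$. By construction $N'/T$ is central in $E'/T$. This proves $a)$.

$b)$ Let $n\in N'$ have order $k$, and let $\ph\in\mathcal F$. The commutators $[n,\ph(t)]$ are central, so
$$[n,\ph(kt)]=[n,\ph(t)]^k=[n^k,\ph(t)]=e\quad\text{for all }t\in\Qp.$$

$c)$ Let $\ph$ and $\psi$ be any two tangent one-parameter morphisms of $E/P$. They agree in the representation $\Ad_{\g g}$, so $\theta(t):=\ph(t)\psi(t)^{-1}$ lies in $N/P$. By $a)$, $\theta$ is a one-parameter morphism, and its derivative is zero. Let $Q\subset N'$ be the inverse image of $\theta(\Qp)$. All its elements have $p$-power order, so $Q$ is central in $E'$ by $b)$. Since $P'$ and $Q/P'$ are divisible, so is $Q$. The maximality of $P'$ gives $Q=P'$, that is, $\ph=\psi$.
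\end{proof}

\subsection{The largest linear quotient}

Let $\g s_u$ be a Levi subalgebra of the Lie algebra of $E$.

\begin{Thm}
\label{thmain}
Let $G$ be a $p$-adic Lie group.\\
$a)$ The algebra $\g s_u$ is totally isotropic, and $F:=L/P$ is a quotient of the finite group $\mu(\g s_u)$. The group $L/D$ is discrete and central in $E/D$. It is isomorphic to the product of $F$ and the divisible $p$-group $P/D$.\\
$b)$ There is an open subgroup $H\supset G_u$ such that $H/P$ is regular and $H/L$ is isomorphic to a closed Zariski connected subgroup of some $\GL(d,\Qp)$.\\
$c)$ If $\ad\g g$ is algebraic, this linear group can be chosen open in the $\Qp$-points of its Zariski closure.\\
$d)$ If $G$ is compactly generated, $H$ can also be chosen normal in $G$.
\end{Thm}

An open subgroup containing $G_u$ contains $E$, so all its representations are trivial on $L$. The kernel in $b)$ is thus the smallest possible.

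\begin{proof}
Let $\Omega$ be a compact open subgroup of $G$ and $G':=\Omega E/P$. The quotient of $G'$ by $E/P$ is profinite, so the one-parameter morphisms of $G'$ take values in $E/P$. By Proposition \ref{prokey}.$c$, $G'$ is weakly regular. The group $G'_u$ is dense in $E/P$, and it is closed by Fact \ref{faclevi}. Hence $G'_u=E/P$. The Lie algebra of $P$ is central in $\g g$, so $\g s_u$ is also a Levi subalgebra for $G'_u$. If $\ad\g g$ is algebraic, so is its image $\ad\g g'$.

Proposition \ref{proweak} provides a regular open subgroup $H/P$ of $G'$ and a proper representation of it. Its kernel is the subgroup $q(\mu(\g s_u))$ of $E/P$. Every representation of $E$ factors through $E/P$ and is trivial on this subgroup. This kernel is therefore $L/P$, which proves $b)$, $c)$ and the first assertion of $a)$.

It follows that $L/D$ is a torsion subgroup of $N/D$. It is discrete by (R1) and central by Proposition \ref{prokey}.$b$. Its divisible subgroup $P/D$ is a direct factor. This proves $a)$.

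For $d)$, it is enough to show that $G/E$ has arbitrarily small compact open normal subgroups. We recall the argument, which is due to Gl\"ockner and Willis \cite{GW} and Parreau \cite{Pa}. By Fact \ref{facone}.$b$, all the eigenvalues of all the elements of $G$ on $\g g/\g e$ have modulus $1$. An irreducible linear group with this property is bounded \cite[Lem.~4.5]{BQ}. So, in a suitable basis, $G$ acts on $\g g/\g e$ by block triangular matrices whose diagonal blocks have entries in $\Zp$.

Let $K$ be a compact symmetric generating set of $G/E$. After rescaling the blocks of the basis, all the entries of $\Ad K$ lie in $\Zp$. Hence $G/E$ preserves a lattice $O\subset\g g/\g e$. By Fact \ref{facone}.$c$, the compact open subgroups $\exp(p^kO)$ are normalized by $K$ for $k$ large.
\end{proof}

\begin{Rmq}
Both factors of $L/D$ occur. For $G=\wt S$, one has $L=F=\mu(\g s)$, so the bound on $F$ is attained for every $\g s$. Next, let $G$ be the quotient of the Heisenberg group over $\Qp$ by the subgroup $\Zp$ of its center. Then $D$ is trivial and $L=P=\Qp/\Zp$. This group is semiregular, but it is neither weakly regular nor $\Ad$-regular.

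These are the analogues of the two classical nonlinear real Lie groups: the universal cover of $\SL(2,\mathbb R)$, and the Heisenberg group divided by $\mathbb Z$. The group $D$ has no real counterpart.
\end{Rmq}

\subsection{Linearity criteria and Levi decomposition}

\begin{Cor}
\label{corcrit}
Let $G$ be a $p$-adic Lie group.\\
$a)$ $G$ is semiregular if and only if $L$ is central in $E$.\\
$b)$ $G$ is weakly regular if and only if $L$ is finite, if and only if some open subgroup containing $G_u$ has a proper representation with finite central kernel.\\
$c)$ Some open subgroup containing $G_u$ is isomorphic to a closed linear group if and only if $G$ is weakly regular and $F=\{e\}$.\\
$d)$ Some open subgroup containing $G_u$ is isomorphic to an open subgroup of a group $\mathbf A(\Qp)$ if and only if, in addition, $\ad\g g$ is algebraic.
\end{Cor}

\begin{proof}
Tangent one-parameter morphisms agree modulo $L$. If $L$ is central in $E$, they commute and differ by a one-parameter morphism of $L$. If $L$ is finite, it is central in $E$ and this morphism is trivial. If $\g g$ is the Lie algebra of $\mathbf A$, then $\ad\g g$ is the Lie algebra of $\Ad\mathbf A$. The other implications follow from Proposition \ref{proweak}, Theorem \ref{thmain} and the definition of $L$.
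\end{proof}

The second corollary extends \cite[Prop.~5.5]{BQ} to all groups.

\begin{Cor}
\label{corlevi}
Let $G$ be a $p$-adic Lie group. Then $E=G_uD$. Moreover $E/D=SR$ for two closed subgroups $S$ and $R$ with finite intersection. The group $S$ is a quotient of $\wt S$ by a finite subgroup. The group $R$ is normal and is a central extension of an algebraic unipotent group, with kernel $P/D$.
\end{Cor}

\begin{proof}
Theorem \ref{thmain} gives a representation $\rho$ of $E/D$ with injective derivative. Let $V$ be the image of $G_u$ in $E/D$, and $\g v$ the subalgebra attached to $V$ in (R3). The algebra $d\rho(\g v)$ is spanned by nilpotent matrices, so it is algebraic. The corresponding group contains $\rho(V)$, hence $\rho(E/D)$. Therefore $\g v$ is the Lie algebra of $E/D$. So $V$ is open and dense, and $V=E/D$.

Write $E/P=S_u\ltimes R_u$, and let $S'$ and $R$ be the inverse images of the two factors in $E/D$. The fiber product of $\wt S$ and $S'$ over $S_u$ is an extension of $\mathbf S(\Qp)$. Its kernel lies in $\mu(\g s_u)\times L/D$, so it is central. By the universal property, $q$ lifts to a morphism $\wt S\to S'$. Like $q$, this lift is proper with finite kernel. Let $S$ be its image. Then $E/D=SR$, and $S\cap R$ is the image of $\Ker q$.
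\end{proof}

\section{Subgroups of higher rank}
\label{secrank}

\begin{quotation}
Near a subgroup of higher rank, the obstruction $D$ vanishes, whatever the ambient group.
\end{quotation}

\begin{Thm}
\label{thrank}
Let $U=U_u$ be a weakly regular $p$-adic Lie group. The following are equivalent.\\
$(i)$ For every morphism from $U$ to a $p$-adic Lie group $G$, the image of $U$ lies in an open semiregular subgroup of $G$.\\
$(ii)$ The algebra $\g u$ is perfect and its simple quotients have $\Qp$-rank at least $2$.
\end{Thm}

We prove $(ii)\Rightarrow(i)$ here and the converse in Chapter \ref{secex}. The proof rests on the principle that, in higher rank, the relations inside contraction groups define a central extension. This principle is due to Steinberg and Deodhar \cite{De} for root subgroups of semisimple groups. Vinhage and Wang \cite{VW} extended it to a large class of perfect real Lie groups.

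\begin{Rmq}
One cannot replace semiregular by weakly regular. Let $U=\mathrm{Sp}(4,\Qp)$ act on the five-dimensional Heisenberg group divided by the central subgroup $\Zp$, and let $G$ be the semidirect product. An open subgroup containing $U$ contains $C(a)$ for all $a\in U$. Taking commutators, it contains $\Qp/\Zp$.
\end{Rmq}

\subsection{Contraction groups}

By a theorem of Wang \cite[Th.~3.5]{Wa}, for every $a\in G$ the group $C(a)$ is closed and algebraic unipotent, with Lie algebra $\g c(a)=\{X\mid\Ad a^nX\to0\}$. In particular:
\begin{equation}
\label{eqcent}
\text{an element of $\Ker\Ad$ which normalizes $C(a)$ centralizes it.}
\end{equation}

Assume $(ii)$, with $U$ nontrivial, and let $q:\wt S\to U$ be as in Chapter \ref{secprel}. Choose a split torus $\mathbf T$ of dimension $2$ and a morphism $\mathbf T\to\mathbf S$ whose projection to each simple factor has finite kernel. Let $A\simeq\mathbb Z^2$ be the group of cocharacters of $\mathbf T$, written multiplicatively. After we replace this morphism by a power, the map $a\mapsto a(p)$ lifts to a morphism $A\to\wt S$. We also write $a$ for the image in $G$ of $a\in A$.

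By Lemma \ref{lemrep}, $\g g$ is a direct sum of weight spaces $\g g_\chi$ for $\mathbf T$, and $\Ad a$ acts on $\g g_\chi$ as $p^{\chi(a)}$. For $a,a'\in A$, the group $C(a)\cap C(a')$ is algebraic unipotent with Lie algebra $\g c(a)\cap\g c(a')$. Indeed, on this subspace, the two exponential maps agree near $0$ and commute with conjugation by $a$.

\begin{Lem}
\label{lemV}
The subgroup $V$ of $G$ generated by $C(b)$ and $C(b^{-1})$ does not depend on the nontrivial element $b$ of $A$. It contains the image of $U$, and its normalizer is open.
\end{Lem}

\begin{proof}
Fix $b$. By Lemma \ref{lemgen}, $V$ contains the image of $U$. It is normalized by $C(b)$, by $C(b^{-1})$ and by the centralizer of $b$. The Lie algebras of these three groups span $\g g$, so the normalizer is open.

Let $a\in A$. For $y\in C(a)$ close to $e$, it follows that $[y,a]\in V$. The map $y\mapsto[y,a]$ has derivative $1-\Ad a$, which is invertible on $\g c(a)$. So $V$ contains a neighborhood of $e$ in $C(a)$. As $V$ contains $a$, it contains $C(a)$.
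\end{proof}

\subsection{Centrality of the adjoint kernel}

\begin{Prop}
\label{procent}
The group $V\cap\Ker\Ad$ is central in $V$.
\end{Prop}

\begin{proof}
Let $\mathbf V$ be the Zariski closure of $\Ad V$. It is connected and contains the image of $\mathbf T$. Its Lie algebra is the subalgebra of $\ad\g g$ generated by the $\ad\g g_\chi$ with $\chi\ne0$. For $a\in A$, let $\mathbf C(a)$ be the unipotent subgroup of $\mathbf V$ contracted by the cocharacter $a$, and $\mathbf Z(a)$ the centralizer of this cocharacter. The center of $\g g$ lies in $\g g_0$, so $\Ad$ maps $C(a)$ bijectively onto the $\Qp$-points of $\mathbf C(a)$. The product map
$$\mathbf C(a^{-1})\times\mathbf Z(a)\times\mathbf C(a)\longrightarrow\mathbf V$$
is an open immersion \cite[Prop.~2.1.8]{CGP}. Let $\mathbf B(a)$ be its image.

The kernels of the nonzero weights cut the plane $A\otimes\mathbb R$ into finitely many open chambers. Call $a$ \emph{nonsingular} if it lies in one of them. In that case $C(a)$ depends only on the chamber, and $\mathbf Z(a)$ is the centralizer $\mathbf Z$ of $\mathbf T$.

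Let $V_0$ be the group of those $h\in V$ such that, for all $a\in A$, the commutator $[h,a]$ is central in $V$ and lies in $\Ker\Ad$. Then $\Ad V_0\subset\mathbf Z$, and $V_0$ normalizes each $C(a)$. By \eqref{eqcent}, the group $V_0\cap\Ker\Ad$ is central in $V$. For $a$ nonsingular, put
$$B(a):=C(a^{-1})\,V_0\,C(a).$$
Call $x\in V$ \emph{generic} if $\Ad x\in\mathbf B(a)$ for all nonsingular $a$.

\step{First step} A generic element $x$ of one set $B(a)$ belongs to all of them.

It is enough to pass from $a$ to an element $a'$ of an adjacent chamber. Choose a nontrivial $b\in A$ on their common wall. Put $Y^+=C(a)\cap C(a'^{-1})$ and $Y^-=C(a^{-1})\cap C(a')$. The weights in these two groups are the nonzero weights which vanish on $b$. Hence $Y^\pm$ commute with $b$, and
\begin{align*}
C(a)&=Y^+C(b),& C(a^{-1})&=C(b^{-1})Y^-,\\
C(a')&=Y^-C(b),& C(a'^{-1})&=C(b^{-1})Y^+.
\end{align*}
Since $V_0$ normalizes $Y^+$, we can write $x=v^-y^-y^+zv^+$ with $v^\pm\in C(b^{\pm1})$, $y^\pm\in Y^\pm$ and $z\in V_0$. We also know that $\Ad x\in\mathbf B(a')$. By the uniqueness of the decomposition in $\mathbf B(b)$, the element $\Ad(y^-y^+z)$ lies in $\Ad(Y^+)\,\mathbf Z\,\Ad(Y^-)$, and hence so does $\Ad(y^-y^+)$. Thus
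$$y^-y^+=w^+hw^-\quad\text{with}\quad w^\pm\in Y^\pm,\ h\in V,\ \Ad h\in\mathbf Z.$$
This formula shows that $h$ commutes with $b$. For $c\in A$, the element $[h,c]$ then commutes with $b$ and lies in $\Ker\Ad$. By \eqref{eqcent} it centralizes $C(b)$ and $C(b^{-1})$, which generate $V$ by Lemma \ref{lemV}. So $h\in V_0$, and $x=(v^-w^+)(hz)(z^{-1}w^-zv^+)$ lies in $B(a')$.

\step{Second step} Let $n\in V\cap\Ker\Ad$. Fix a nonsingular $a$ and write $n=g_k\cdots g_1$ with $g_j\in C(a)\cup C(a^{-1})$. Consider the set of $v\in\mathbf V$ such that $\Ad(g_j\cdots g_1)v\in\mathbf B(a')$ for all $0\le j\le k$ and all nonsingular $a'$. It is Zariski open, nonempty and right $\mathbf Z$-invariant. So it meets $\mathbf C(a^{-1})\mathbf C(a)$, in which the $\Qp$-points are dense. Hence there is $x=c^-c^+$, with $c^\pm\in C(a^{\pm1})$, such that all the elements $g_j\cdots g_1x$ are generic.

Left multiplication by $C(a^{-1})$ preserves $B(a)$, and left multiplication by $C(a)$ preserves $B(a^{-1})$. By the first step and induction on $j$, we get $nx\in B(a)$. Since $\Ad(nx)=\Ad x$, this means that $nx=c^-zc^+$ with $z\in V_0\cap\Ker\Ad$. This element $z$ is central in $V$, so $n=z$.
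\end{proof}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ in Theorem \ref{thrank}]
Let $\Omega$ be a compact open subgroup which normalizes $V$, and put $H=\Omega V$. The group $H/\overline V$ is profinite, so $H_u\subset\overline V$.

Let $n\in H\cap\Ker\Ad$. By Proposition \ref{procent}, the map $x\mapsto[n,x]$ is a morphism from $V$ to its center. It is continuous and invariant under conjugation by $A$, so it is trivial on every $C(a)$. Thus $n$ centralizes $H_u$. Tangent one-parameter morphisms of $H$ differ by such elements $n$, so they commute.
\end{proof}

\section{Invariant measures}
\label{secmeas}

\begin{quotation}
We find the acting groups for which the classification of measures needs no assumption on the ambient group.
\end{quotation}

A probability measure on $X=G/\Lambda$ is \emph{homogeneous} if it gives full mass to an orbit of its stabilizer in $G$. Ratner \cite{Ra} proved that, if $G$ is regular, $\Lambda$ is discrete and $U\subset G$ is generated by one-parameter subgroups, then every ergodic $U$-invariant probability measure is homogeneous. She also proved that, if $\Lambda$ is a lattice, the closure of every $U$-orbit is an orbit of a closed subgroup.

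\begin{Thm}
\label{thmeasure}
Let $U=U_u$ be a weakly regular $p$-adic Lie group. The following are equivalent.\\
$(i)$ For every morphism from $U$ to a second countable $p$-adic Lie group $G$ and every closed subgroup $\Lambda$ of $G$, every ergodic $U$-invariant probability measure $\nu$ on $X=G/\Lambda$ is homogeneous.\\
$(ii)$ The algebra $\g u$ is perfect.
\end{Thm}

Again $(i)\Rightarrow(ii)$ is left to Chapter \ref{secex}. For $(ii)\Rightarrow(i)$ we use Ratner's polynomial drift, in the form given to it by Einsiedler \cite{Ei} for semisimple acting groups. What makes it work in an arbitrary group $G$ is Lemma \ref{lemequi}.

\subsection{The action of $\SL(2)$}

Assume $(ii)$, with $U$ nontrivial. By the Jacobson--Morozov theorem, $\g s_u$ contains a copy of $\g{sl}(2,\Qp)$ with nonzero projection to every simple ideal. Let $S$ be the metaplectic cover of $\SL(2,\Qp)$. The universal property gives morphisms $S\to\wt S\to U\to G$, through which $S$ acts on $G$, $\g g$ and $X$. Let $(u_t)$ be the one-parameter subgroup of $S$ above the upper unipotent group.

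The first lemma is the classical Mautner phenomenon.

\begin{Lem}
\label{lemmautner}
The measure $\nu$ is ergodic under $(u_t)$.
\end{Lem}

\begin{proof}
Let $f\in L^2(X,\nu)$ be $(u_t)$-invariant. The function $s\mapsto\|sf-f\|$ is continuous on $S$ and constant on the double cosets of $(u_t)$. For $c\ne0$, the matrices $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}p&0\\c&1/p\end{smallmatrix}\right)$ lie in the same double coset. Letting $c\to0$, we see that $f$ is fixed by a lift $a\in S$ of $\mathrm{diag}(p,1/p)$. For $g\in U$, the norm $\|a^nga^{-n}f-f\|$ is then independent of $n$. So $f$ is fixed by the subgroups $C(a^{\pm1})$ of $U$. By Lemma \ref{lemgen}, $f$ is $U$-invariant, hence constant.
\end{proof}

Fix a lift $a$ of $\mathrm{diag}(p,1/p)$. By Lemma \ref{lemrep}, $\Ad a$ is diagonalizable. We endow $\g g$ with the supremum norm in a basis of eigenvectors.

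\begin{Lem}
\label{lemequi}
There is $\eps>0$ such that, for all $s\in S$ and $w\in\g g$ with $\|w\|\le\eps$ and $\|\Ad s\,w\|\le\eps$, one has $s\exp(w)s^{-1}=\exp(\Ad s\,w)$.
\end{Lem}

\begin{proof}
Let $K\subset S$ be the inverse image of $\SL(2,\Zp)$, and $\kappa=\max_{k\in K}\|\Ad k\|$. Write $s=ka^nk'$ with $k,k'\in K$ and $n\ge0$. The vectors $\Ad(a^jk')w$ have norm at most $\kappa\eps$ for $j=0$ and $j=n$. The modulus of each of their coordinates is monotone in $j$, so the same bound holds for $0\le j\le n$. For $\eps$ small, we can therefore apply $n+2$ times Fact \ref{facone}.$c$ for the compact set $K\cup\{a\}$.
\end{proof}

\subsection{The drift argument}

\begin{proof}[Proof of $(ii)\Rightarrow(i)$ in Theorem \ref{thmeasure}]
Let $M$ be the stabilizer of $\nu$, and $\g w$ an $S$-invariant complement of $\g m$ in $\g g$. Shrink $\eps$ so that $\exp w\notin M$ for all $w\in\g w$ with $0<\|w\|\le\eps$. Assume that $\nu$ is not homogeneous. By ergodicity, all $M$-orbits then have measure zero.

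By Lemma \ref{lemmautner} and the reverse martingale theorem, the averages
$$A_nf(x):=\int_{\Zp}f(u_{p^{-n}t}\,x)\,dt$$
of a bounded Borel function $f$ converge almost everywhere to $\nu(f)$. Call $x$ \emph{typical} if this convergence holds at $x$ for all $f\in C_c(X)$. Almost every point is typical. It is enough to find
\begin{equation}
\label{eqgoal}
\begin{array}{c}
\text{a $(u_t)$-invariant vector $w\in\g w$ with $0<\|w\|\le\eps$,}\\
\text{and a point $x$ such that $x$ and $\exp(w)x$ are typical.}
\end{array}
\end{equation}
Indeed, $\exp w$ then commutes with all the $u_t$ by Lemma \ref{lemequi}. So it preserves $\nu$, which is a contradiction.

Choose a compact set $X_1$ of typical points with $\nu(X_1)>3/4$. Then choose $n_0$ and a Borel set $X_2$ of typical points, with $\nu(X_2)>1/2$, on which $A_n\mathbf 1_{X_1}>3/4$ for all $n\ge n_0$.

\step{First step} There are nonzero vectors $w_j\to0$ in $\g w$ and points $x_j\in X_2$ such that $y_j:=\exp(w_j)x_j\in X_2$.

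Let $M_0=\exp(O)$ be a small compact open subgroup of $M$, where $O$ is a lattice of $\g m$. Its Haar probability $m$ is the image of that of $O$. Since $\nu$ is $M_0$-invariant, the set
$$X_3:=\{x\mid m(\{h\in M_0\mid hx\in X_2\})>1/2\}$$
has positive measure. Choose $x\in X_3$ in the support of $\nu|_{X_3}$. As $\nu(Mx)=0$, there are elements $g_j\to e$ of $G\smallsetminus M$ with $g_jx\in X_3$.

By the inverse function theorem, for $g$ close to $e$ and $h\in M_0$, we can write
$$gh^{-1}=\beta_g(h)^{-1}\exp(w_g(h)),\qquad\beta_g(h)\in M_0,\quad w_g(h)\in\g w.$$
Both terms are analytic in $(g,h)$, with $\beta_e=\mathrm{id}$ and $w_e=0$. Read in $O$, the map $\beta_g-\mathrm{id}$ has Lipschitz constant less than $1$ for $g$ close to $e$. So $\beta_g$ is an isometry of $O$, and it preserves $m$. For $j$ large, we can thus find $h\in M_0$ with $hx\in X_2$ and $\beta_{g_j}(h)g_jx\in X_2$. Put $x_j=hx$ and $w_j=w_{g_j}(h)$. This vector is nonzero because $g_j\notin M$.

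\step{Second step} If infinitely many $w_j$ are $(u_t)$-invariant, we have \eqref{eqgoal}. Otherwise, for $j$ large, let $n_j$ be the largest integer such that all the coefficients of the $\g w$-valued polynomial
$$R_j(t):=\Ad(u_{p^{-n_j}t})\,w_j$$
have norm at most $\eps$. Then $n_j\to\infty$. The degree of $R_j$ is less than $\dim\g g$, so one of its coefficients has norm at least $p^{-\dim\g g}\eps$. Along a subsequence, $R_j$ converges to a nonzero polynomial $R$. Since $\Ad(u_s)R_j(t)=R_j(t+p^{n_j}s)$, all the values of $R$ are $(u_t)$-invariant.

For $j$ large, the set of $t\in\Zp$ such that both $u_{p^{-n_j}t}x_j$ and $u_{p^{-n_j}t}y_j$ lie in $X_1$ has measure at least $1/2$. Hence some $t$ with $R(t)\ne0$ belongs to infinitely many of these sets. By Lemma \ref{lemequi},
$$u_{p^{-n_j}t}\,y_j=\exp(R_j(t))\,u_{p^{-n_j}t}\,x_j.$$
Passing to a limit in the compact set $X_1$ gives \eqref{eqgoal} with $w=R(t)$.
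\end{proof}

\section{Non semiregular $p$-adic Lie groups}
\label{secex}

\begin{quotation}
Two examples show that the conditions on $\g u$ in Theorems \ref{thrank} and \ref{thmeasure} are necessary.
\end{quotation}

\subsection{Failure of Ratner's theorems}

The flow below is a limit of conjugates of a fixed flow, in the spirit of the skew products of Furstenberg \cite{Fu}.

\begin{Ex}
\label{exratner}
There exist a second countable $p$-adic Lie group $G$ with Lie algebra $\g{gl}(2,\Qp)$ and with finite subgroups of bounded order, a cocompact lattice $\Lambda$, and an injective one-parameter morphism $\ph$, such that:

$a)$ some ergodic $\ph$-invariant probability measure on $G/\Lambda$ is not homogeneous;

$b)$ the closure of some $\ph$-orbit is not an orbit of a closed subgroup;

$c)$ no open semiregular subgroup of $G$ contains $\ph(\Qp)$.
\end{Ex}

\begin{proof}
Let $\Lambda_0$ be a cocompact lattice of $G_0=\SL(2,\Qp)$ (see \cite[II.1.5]{Se}). Let $m_0$ be the invariant probability on $X_0=G_0/\Lambda_0$. By Lemma \ref{lemmautner}, it is ergodic under the upper unipotent group $(u_t)$. Let $\mathcal A$ be the countable discrete group of continuous functions $X_0\to\mathbb Z$. The group $G_0$ acts on it with open stabilizers, so
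$$G:=(G_0\ltimes\mathcal A)\times\Zp$$
is a $p$-adic Lie group in which $G_0\times\Zp$ is open. Its finite subgroups embed in $G_0$. We let $g\in G_0$, $\alpha\in\mathcal A$ and $z\in\Zp$ act on $X:=X_0\times\Zp$ by
$$g(x,y)=(gx,y),\quad\alpha(x,y)=(x,y+\alpha(x)),\quad z(x,y)=(x,y+z).$$
The open subgroup $G_0\times\Zp$ acts transitively with discrete stabilizers. Hence $X=G/\Lambda$ for a cocompact lattice $\Lambda$.

For $n\ge0$, let $U_n=\{u_t\mid t\in p^{-n}\Zp\}$. The orbits of this compact group in $X_0$ have measure zero. So there are nonempty $U_n$-invariant compact open sets $B_n\subset X_0$ with $m_0(B_n)\to0$. Put
$$\alpha_n=\sum_{k<n}p^k\mathbf 1_{B_k}\in\mathcal A\qquad\text{and}\qquad f=\sum_{k\ge0}p^k\mathbf 1_{B_k}.$$
The function $f:X_0\to\Zp$ is continuous. Since $\alpha_{n+1}-\alpha_n$ commutes with $U_n$, the formulas
$$\ph(t)=\alpha_nu_t\alpha_n^{-1},\qquad t\in p^{-n}\Zp,$$
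are compatible and define a one-parameter morphism of $G$. Since $f-\alpha_n$ is $U_n$-invariant,
$$\ph(t)(x,y)=(u_tx,\ y+f(u_tx)-f(x)).$$
So the graph $Y$ of $f$ is invariant, and the lift $\nu$ of $m_0$ to $Y$ is invariant and ergodic. The set $Y$ is the support of $\nu$ and the closure of almost every orbit.

To prove $a)$ and $b)$, assume that a closed subgroup $M$ preserves $Y$ and has an orbit of positive measure. Its projection to $G_0$ then has positive Haar measure, so it is open. Thus $\g m\subset\g{sl}(2,\Qp)\oplus\Qp$ maps onto $\g{sl}(2,\Qp)$, and $[\g m,\g m]=\g{sl}(2,\Qp)$. Hence $M$ contains an open subgroup $\Omega$ of $G_0$. The function $f$ is then $\Omega$-invariant, and so are its $p$-adic digits $\mathbf 1_{B_n}$. But $\Omega$ has finitely many orbits in $X_0$, all of positive measure. This contradicts $m_0(B_n)\to0$.

For $c)$, note that $G$ contains no copy of $\Qp/\Zp$. By Theorem \ref{thmain}.$b$, an open semiregular subgroup containing $\ph(\Qp)$ would contain a regular one, $H$, with the same property. The measure $\nu$ would be carried by one of the open orbits of $H$, and Ratner's theorem for $H$ would contradict $a)$.
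\end{proof}

\subsection{Subgroups of rank one}

The last example is a variant of the amalgam in \cite[Ex.~5.14]{BQ}.

\begin{Ex}
\label{exrankone}
Let $\g s$ be a simple Lie algebra of $\Qp$-rank one. Then $S:=\mathrm{Aut}(\g s)_u$ is a closed subgroup of a $p$-adic Lie group $G$ in which no open semiregular subgroup contains $S$.
\end{Ex}

\begin{proof}
The action of $S$ on its Bruhat--Tits tree gives a decomposition $S=K_1*_IK_2$, where $K_1$, $K_2$ and $I$ are compact open subgroups. Let $O_i\subset\g s$ be a $K_i$-invariant lattice, seen as an additive group. Put
$$G:=(K_1\ltimes O_1)*_{I\ltimes(O_1\cap O_2)}(K_2\ltimes O_2).$$
This is a $p$-adic Lie group in which both factors are open. It acts properly on its Bass--Serre tree \cite{Se}, and it retracts onto $S$. Its Lie algebra is the semidirect product of $\g s$ and its adjoint module.

Assume that $H\supset S$ is open and semiregular. By Corollary \ref{corlevi}, $H_u$ is closed. Its Lie algebra is an ideal containing $\g s$, so it is $\g g$. The closed normal subgroup $R$ of $H_u$ given by that corollary is therefore noncompact, and it fixes no vertex. On the other hand, each element of $R$ lies in a compact subgroup and so fixes a vertex. Hence $R$ fixes a unique end of the tree, and $S$ fixes this end too. This is impossible, because the stabilizer of an end is amenable and $S$ is not.
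\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thrank} and \ref{thmeasure}]
If $\g u$ is not perfect, Fact \ref{faclevi} gives a surjective morphism $U\to\Qp$. Composing it with the morphism $\ph$ of Example \ref{exratner} contradicts $(i)$ in both theorems. The simple quotients of $\g u$ have positive rank. If one of them, $\g s$, has rank one, then $U$ maps onto $\mathrm{Aut}(\g s)_u$, and Example \ref{exrankone} contradicts $(i)$ in Theorem \ref{thrank}.
\end{proof}

\end{document}
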